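\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Baker--Akhiezer Modules on Rational Varieties\\ and Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Melnik and Mironov on the freeness of
Baker--Akhiezer modules on rational varieties. In suitable coordinates, the
derivatives of explicit generators are obtained from partial fractions by a
triangular transformation. No general position assumption is needed.
\end{abstract}

\section{Introduction}

Nakayashiki \cite{N1,N2} extended the method of Baker--Akhiezer functions to
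several variables by means of Baker--Akhiezer modules (BA-modules). An element
of such a module $M$ is a function of $x\in\CC^n$ and of a point $P$ of an
$n$-dimensional variety, with an exponential singularity along a divisor $Y$.
Two rings act on $M$, and their actions commute. One is
$\cD_n=\cO[\partial_{x_1},\dots,\partial_{x_n}]$, where $\cO$ is the ring of
germs of analytic functions at a point $x_0$. The other is the ring of
meromorphic functions $\mu(P)$ with poles on $Y$.

Suppose that $M$ has a finite basis over $\cD_n$, written as a column $\Psi$.
Then the equation
\begin{equation}\label{eigen}
 D(\mu)\Psi=\mu\Psi
\end{equation}
determines a unique matrix differential operator $D(\mu)$. By uniqueness,
$\mu\mapsto D(\mu)$ is an injective ring homomorphism, so these operators
commute.

Free BA-modules are known on Abelian varieties \cite{N1,N2} and on intersections
of shifted theta divisors \cite{CMN}; see also \cite{R} and the survey
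\cite{ZM}. In \cite{M} Mironov constructed one on a surface $\Omega$, glued from
$\CC P^1\times\CC P^1$. In \cite{MM} Melnik and Mironov treated both $\Omega$
and a variety $\Gamma$ of arbitrary dimension, glued from
$\CC P^1\times\CC P^{n-1}$. In \cite{MN} difference analogues were deduced from
their theorems.

The only proofs of these theorems known to us are those of \cite{M,MM}. There a
supposed relation between the generators is restricted to $Y$ and evaluated at
the intersection points of several systems of hypersurfaces in general position.
One studies these points, shows that certain determinants do not vanish, and
eliminates the coefficients of the relation in turn. Generation is then derived
from a separate computation of ranks.

The purpose of this paper is to replace all these steps by one triangular change
of basis, which gives independence and generation together. The point is that
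$\Gamma$, with its gluing, is birationally the product of $\CC^{n-1}$ and a
sphere with one double point. Up to the exponential factor, an element of the
module is a rational function on the sphere with $n$ possible poles, and the
$j$-th generator has only the $j$-th pole. We remove the poles by subtracting
derivatives of the generators, and the gluing condition forces the remainder to
vanish.

Subtracting derivatives until the remainder must vanish is Krichever's classical
argument for curves \cite{K}. Some of our formulas also have precursors in
\cite{MM}. The numerators of our coordinates $v_j$, the form of the generators,
and the freedom to change $x$ linearly occur in Section~3.3 there, and the
generators for $\Omega$ are essentially those of the example in \cite{M,MM}. No
result of these papers is used in our proofs.

Section~\ref{results} contains the definitions and statements.
Sections~\ref{proof1} and~\ref{proof2} contain the proofs for $\Gamma$ and
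$\Omega$, and Section~\ref{example} gives an example. In the Appendix we show
that our condition on the point $x_0$ is necessary.

\section{Main results}\label{results}

We use the spectral data of \cite{MM}. Let $(a_1:b_1)\ne(a_2:b_2)$ be points of
$\CC P^1$. Let $\cP$ be an invertible linear map of $\CC^n$ with distinct
eigenvalues $\lambda_1,\dots,\lambda_n$ and eigenvectors
$\mathbf w_1,\dots,\mathbf w_n$. Put
\[
 \Gamma=\CC P^1\times\CC P^{n-1}/\{(a_1:b_1,t)\sim(a_2:b_2,\cP t)\}.
\]
Let $f,f_1,\dots,f_n$ be linearly independent bilinear forms in $(z_1,z_2)$ and
$t=(t_1,\dots,t_n)$ such that
\begin{gather}
 f(a_1,b_1,t)=Af(a_2,b_2,\cP t),\qquad
 f(a_1,b_1,\mathbf w_j)\ne0,\quad j=1,\dots,n,\label{f}\\
 \frac{f_i}{f}(a_1,b_1,t)-\frac{f_i}{f}(a_2,b_2,\cP t)=c_i,
 \qquad i=1,\dots,n,\label{fi}
\end{gather}
with constants $A\in\CC^*$ and $c_i\in\CC$. Denote by $R(k)$ the set of
fractions $h/f^k$, where $h$ is a form of bidegree $(k,k)$ in $(z_1,z_2)$ and
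$t$ with coefficients in $\cO$. For a fixed $\Lambda\in\CC$, let $M_\Gamma(k)$
consist of the functions
\[
 \psi=F\exp\Big(\sum_{i=1}^n x_i\frac{f_i}{f}\Big),\quad F\in R(k),
 \qquad\text{with}\qquad
 \psi(x,a_1:b_1,t)=\Lambda\psi(x,a_2:b_2,\cP t).
\]
Differentiation in $x$ preserves the last condition and maps $M_\Gamma(k)$ into
$M_\Gamma(k+1)$. Hence $M_\Gamma=\bigcup_{k\ge1}M_\Gamma(k)$ is a
$\cD_n$-module. Put
\begin{equation}\label{q}
 q(x)=\Lambda e^{-c_1x_1-\dots-c_nx_n},\qquad\text{and assume that}\quad
 q(x_0)\ne1.
\end{equation}

\begin{theorem}\label{T1}
The $\cD_n$-module $M_\Gamma$ has a basis
$\psi_1,\dots,\psi_n\in M_\Gamma(1)$. Moreover, $M_\Gamma(k)$ consists exactly
of the sums $\sum d_j\psi_j$ with $\operatorname{ord}d_j\le k-1$.
\end{theorem}

The second variety is
\[
 \Omega=\CC P^1\times\CC P^1/\{(1:0,t_1:t_2)\sim(t_1:t_2,0:1)\}.
\]
Let $g,g_1,g_2$ be linearly independent bilinear forms in $(z_1,z_2)$ and
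$(w_1,w_2)$ such that
\begin{gather}
 g(1,0,t_1,t_2)=Bg(t_1,t_2,0,1),\qquad g(0,1,0,1)\ne0,\label{g}\\
 \frac{g_i}{g}(1,0,t_1,t_2)-\frac{g_i}{g}(t_1,t_2,0,1)=c_i,
 \qquad i=1,2,\label{gi}
\end{gather}
with $B\in\CC^*$ and $c_i\in\CC$. Define $R(k)$, $M_\Omega(k)$ and $M_\Omega$ as
before, with $g,g_i$ in place of $f,f_i$ and with the gluing condition
\[
 \varphi(x,1:0,t_1:t_2)=\Lambda\varphi(x,t_1:t_2,0:1).
\]
We again assume \eqref{q}.

\begin{theorem}\label{T2}
The $\cD_2$-module $M_\Omega$ has a basis
$\varphi_1,\varphi_2\in M_\Omega(1)$. Moreover, $M_\Omega(k)$ consists exactly
of the sums $d_1\varphi_1+d_2\varphi_2$ with $\operatorname{ord}d_j\le k-1$.
\end{theorem}

Write $A_f$ and $A_g$ for the rings of meromorphic functions on $\Gamma$ and
$\Omega$ whose poles lie on $f=0$ and $g=0$, respectively.

\begin{corollary}
Equation \eqref{eigen} defines ring embeddings
$A_f\to\operatorname{Mat}(n,\cD_n)$ and $A_g\to\operatorname{Mat}(2,\cD_2)$.
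\end{corollary}

\begin{remark}
The first assertions of the theorems are Theorems~1 and~2 of \cite{MM}, without
the general position assumptions made there on the forms. The second assertions
give the freeness of the associated graded modules, which is noted in \cite{MM}
and used in \cite{MN}.
\end{remark}

\begin{remark}\label{mero}
The choice of $x_0$ is not specified in \cite{MM}. Condition \eqref{q} loses
nothing, since both theorems are false when $q(x_0)=1$ (see the Appendix). We
use it only to divide by $q-1$. If $\cO$ is replaced by the field of meromorphic
germs, the same proofs work at every $x_0$.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{proof1}

\subsection{Structure of $M_\Gamma$}

Replacing $\cP$ by $A\cP$, we may take $A=1$. After linear changes of
$(z_1,z_2)$ and of $t$ we have $(a_1,b_1)=(1,0)$, $(a_2,b_2)=(0,1)$ and
$\cP=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Now \eqref{f} says that
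$f=\sum\beta_j(\lambda_jz_1+z_2)t_j$ with all $\beta_j\ne0$, and we rescale the
$t_j$ so that $\beta_j=1$. Put
\[
 z=\frac{z_2}{z_1},\qquad
 v_j=\frac{(\lambda_jz_1+z_2)t_j}{f},\qquad
 \xi_j=\frac{\lambda_jz_1t_j}{f}=\frac{\lambda_jv_j}{z+\lambda_j},\qquad
 u=\xi_1+\dots+\xi_n.
\]
Then $v_1+\dots+v_n=1$. The functions $z,v_1,\dots,v_{n-1}$ are birational
coordinates, since $t$ is proportional to the vector with entries
$v_j/(z+\lambda_j)$. At the identified points $(1:0,t)$ and $(0:1,\cP t)$ each
$v_j$ takes the same value. Thus the gluing joins $z=\infty$, where $\xi_j=v_j$,
to $z=0$, where $\xi_j=0$, and leaves $v$ unchanged.

The $v_j$ and $\xi_j$ span the same space as the fractions $z_it_j/f$. Hence
$R(k)$ consists of the polynomials over $\cO$ of degree at most $k$ in the $v_j$
and $\xi_j$. Also, each $f_i/f$ has the form $\sum(r_jv_j+s_j\xi_j)$ with
constant $r_j,s_j$. Condition \eqref{fi} reads $\sum s_jv_j=c_i$, that is,
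$s_j=c_i$ for all $j$. So the independent functions $1,f_1/f,\dots,f_n/f$ form a
basis of the span of $1,v_1,\dots,v_{n-1},u$. After an invertible linear change
of $x$, in which $\sum c_ix_i$ becomes $x_n$, the exponential factor is
therefore a unit of $\cO$ times
\[
 E=\exp(x_1v_1+\dots+x_{n-1}v_{n-1}+x_nu).
\]
Since $u=1$ at $z=\infty$ and $u=0$ at $z=0$, we obtain
\begin{equation}\label{glue}
 M_\Gamma(k)=\{FE:\ F\in R(k),\ \ F|_{z=\infty}=qF|_{z=0}\},
 \qquad q=\Lambda e^{-x_n}.
\end{equation}

For a multi-index $\alpha=(\alpha_1,\dots,\alpha_{n-1})$ we write
$v^\alpha=v_1^{\alpha_1}\cdots v_{n-1}^{\alpha_{n-1}}$ and
$\partial^\alpha=\partial_{x_1}^{\alpha_1}\cdots\partial_{x_{n-1}}^{\alpha_{n-1}}$.

\begin{lemma}\label{L1}
A basis of $R(k)$ over $\cO$ is formed by the functions
\[
 v^\alpha\quad(|\alpha|\le k),\qquad
 v^\alpha\xi_j^m\quad(1\le j\le n,\ \ m\ge1,\ \ |\alpha|+m\le k).
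\]
\end{lemma}

\begin{proof}
For $i\ne j$ we have
\begin{equation}\label{pf}
 \xi_i\xi_j=\frac{\lambda_jv_j\xi_i-\lambda_iv_i\xi_j}{\lambda_j-\lambda_i}.
\end{equation}
This substitution lowers the degree in $\xi$ and does not raise the total
degree. Applying it as long as possible and then eliminating $v_n$, we see that
the listed functions span $R(k)$. They are independent by the uniqueness of
partial fractions in $z$, because $\xi_j^m=(\lambda_jv_j)^m(z+\lambda_j)^{-m}$.
\end{proof}

\subsection{Basis of $M_\Gamma$}

By \eqref{glue}, the functions
\[
 \psi_j=\big(v_j+(q-1)\xi_j\big)E,\qquad j=1,\dots,n,
\]
belong to $M_\Gamma(1)$.

\begin{lemma}\label{L2}
Every element of $R(k)E$ can be written uniquely as
\begin{equation}\label{div}
 rE+d_1\psi_1+\dots+d_n\psi_n,
\end{equation}
where $r\in\cO[v_1,\dots,v_{n-1}]$ has degree at most $k$ and the
$d_j\in\cD_n$ have order at most $k-1$.
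\end{lemma}

\begin{proof}
Let $m\ge1$ and $|\alpha|+m\le k$. Since $q$ depends only on $x_n$,
\[
 E^{-1}\partial^\alpha\partial_{x_n}^{m-1}\psi_j
 =v^\alpha(\partial_{x_n}+u)^{m-1}\big(v_j+(q-1)\xi_j\big).
\]
The part of highest degree in $\xi$ on the right is
$(q-1)v^\alpha\xi_ju^{m-1}$. Formula \eqref{pf} applies to every monomial of
$\xi_ju^{m-1}$ except $\xi_j^m$. Therefore
\begin{equation}\label{tri}
 \partial^\alpha\partial_{x_n}^{m-1}\psi_j
 =\big((q-1)v^\alpha\xi_j^m+\cdots\big)E,
\end{equation}
where the dots denote a combination of basis elements of Lemma~\ref{L1} of
degree less than $m$ in $\xi$. So the functions $v^\alpha E$ and \eqref{tri} are
obtained from a basis of $R(k)E$ by a triangular matrix with diagonal entries
$1$ and $q-1$. These entries are units of $\cO$, and we again have a basis.
\end{proof}

Now write $\psi\in M_\Gamma(k)$ in the form \eqref{div}. Each $d_j\psi_j$ lies
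in $M_\Gamma(k)$, hence so does $rE$. But $r$ does not depend on $z$, so
\eqref{glue} gives $r=qr$, and $r=0$. Thus $\psi=\sum d_j\psi_j$ with unique
$d_j$ of order at most $k-1$. As $k$ is arbitrary, Theorem~\ref{T1} follows.
\qed

\section{Proof of Theorem \ref{T2}}\label{proof2}

By \eqref{g}, the form $g$ is a nonzero multiple of
$B^2z_1w_1+Bz_1w_2+z_2w_2$ plus a multiple of $z_2w_1$. We take $Bz_1$ and
$Bw_1$ as new coordinates $z_1$ and $w_1$, which preserves the gluing, and divide
$g,g_1,g_2$ by a common constant. Then
$g=z_1w_1+z_1w_2+z_2w_2+\gamma z_2w_1$ with $\gamma\in\CC$. Put
\[
 v=\frac{z_2w_1}{g},\qquad u=\frac{z_1w_1-z_2w_2}{g},\qquad
 \xi=\frac{(z_1+z_2)w_1}{g}.
\]
The functions $1,v,u,\xi$ span the same space as the fractions $z_iw_j/g$, and
\[
 \xi(\xi-u)=v\,\frac{(z_1+z_2)(w_1+w_2)}{g}=v+(1-\gamma)v^2.
\]
Eliminating $\xi^2$, we see that the monomials
\begin{equation}\label{basis2}
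 v^au^b\quad(a+b\le k),\qquad v^au^b\xi\quad(a+b\le k-1)
\end{equation}
span the space of fractions $h/g^k$ with constant coefficients. Their number is
$(k+1)^2$, the dimension of this space. So they form a basis of $R(k)$ over
$\cO$.

Let $s=t_1/(t_1+t_2)$. The values of $(v,u,\xi)$ at identified points are
\begin{equation}\label{values}
 (0,s,s)\ \text{ at }\ (1:0,t_1:t_2),\qquad
 (0,s-1,0)\ \text{ at }\ (t_1:t_2,0:1).
\end{equation}
Hence \eqref{gi} says that $g_i/g-c_iu$ is a combination of $1$ and $v$. As in
Section~\ref{proof1}, we may take $E=\exp(x_1v+x_2u)$ and $q=\Lambda e^{-x_2}$.
A function $FE$ satisfies the gluing condition exactly when the first value of
$F$ is $q$ times the second. This holds for
\[
 \varphi_1=vE,\qquad \varphi_2=\big(q+(q-1)u+(q-1)^2\xi\big)E;
\]
in the case of $\varphi_2$ the two values are $q+q(q-1)s$ and $1+(q-1)s$.

For $a+b\le k-1$ we have
\[
 \partial_{x_1}^a\partial_{x_2}^b\varphi_1=v^{a+1}u^bE,\qquad
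 \partial_{x_1}^a\partial_{x_2}^b\varphi_2=\big((q-1)^2v^au^b\xi+\cdots\big)E.
\]
The dots involve only monomials \eqref{basis2} without $\xi$ and monomials
$v^au^{b'}\xi$ with $b'<b$. These derivatives, together with
$E,uE,\dots,u^kE$, are thus obtained from a basis of $R(k)E$ by an invertible
triangular matrix. So every $\varphi\in M_\Omega(k)$ is uniquely of the form
\[
 \varphi=r(u)E+d_1\varphi_1+d_2\varphi_2,\qquad
 r\in\cO[u],\quad \deg r\le k,\quad \operatorname{ord}d_j\le k-1.
\]
Here $r(u)E\in M_\Omega(k)$, which by \eqref{values} means that
$r(s)=q\,r(s-1)$. Comparing the leading coefficients in $s$ gives $r=0$.
Theorem~\ref{T2} follows. \qed

\section{Example}\label{example}

The basis of Section~\ref{proof1} gives explicit commuting operators for every
$n$. Put $\nabla_j=\partial_{x_j}$ for $j<n$ and
$\nabla_n=1-\partial_{x_1}-\dots-\partial_{x_{n-1}}$. Then
$\nabla_j\psi_i=v_j\psi_i$, so $D(v_j)$ is the scalar operator $\nabla_j$. The
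function $\mu=u(u-1)$ vanishes at $z=0$ and $z=\infty$, so it also lies in
$A_f$. With $\chi_j=(u-1)\xi_jE$, differentiation gives
\[
 (\partial_{x_n}^2-\partial_{x_n})\psi_j=\mu\psi_j-2q\chi_j,\qquad
 \partial_{x_n}\psi_j=(q-1)\chi_j+\frac{v_j(\psi_1+\dots+\psi_n)-\psi_j}{q-1}.
\]
Eliminating $\chi_j$, we find
\[
 [D(\mu)]_{ji}=\delta_{ji}\left(\partial_{x_n}^2+\frac{q+1}{q-1}\partial_{x_n}
 +\frac{2q}{(q-1)^2}\right)-\frac{2q}{(q-1)^2}\nabla_j.
\]

\appendix
\section{Necessity of the condition on $x_0$}

Suppose that $q(x_0)=1$. We show that $M_\Gamma$ is not generated by
$M_\Gamma(1)$, and that $M_\Omega$ is not generated by $M_\Omega(1)$. Since
$q=\Lambda e^{-x_n}$ is not identically $1$, expansions in the $\psi_j$ or
$\varphi_j$ with meromorphic coefficients still exist and are unique
(Remark~\ref{mero}).

A function $\sum(r_jv_j+s_j\xi_j)E$ with $r_j,s_j\in\cO$ satisfies \eqref{glue}
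exactly when $s_j=(q-1)r_j$ for all $j$. So the $\psi_j$ span $M_\Gamma(1)$ over
$\cO$. The function $\xi_1(\xi_1-v_1)E$ lies in $M_\Gamma(2)$. By \eqref{tri},
the coefficient of $\partial_{x_n}\psi_1$ in its expansion is $(q-1)^{-1}$,
which is not in $\cO$.

On $\Omega$, by \eqref{values}, a function $(r_0+r_1v+r_2u+r_3\xi)E$ with
$r_i\in\cO$ lies in $M_\Omega(1)$ exactly when $qr_2=(q-1)r_0$ and
$r_3=(q-1)r_2$. It then equals $r_1\varphi_1+q^{-1}r_0\varphi_2$, so
$\varphi_1,\varphi_2$ span $M_\Omega(1)$ over $\cO$. The function $v\xi E$ lies
in $M_\Omega(2)$, and its expansion
\[
 v\xi E=(q-1)^{-2}\big(\partial_{x_1}\varphi_2-q\varphi_1
 -(q-1)\partial_{x_2}\varphi_1\big)
\]
has coefficients outside $\cO$.

\end{document}
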